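\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{subsection}

\newtheorem*{theorem-non}{Theorem}
\newtheorem{lmm}[subsubsection]{Lemma}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{context}[subsubsection]{Context}
\newtheorem{ex}[subsubsection]{Example}
\newtheorem{rmk}[subsubsection]{Remark}
\newtheorem*{rmk-non}{Remark}
\newtheorem{notation}[subsubsection]{Notation}
\newtheorem{construction}[subsubsection]{Construction}

\newcommand{\Perf}{\mathbf{Perf}}
\newcommand{\Coh}{\mathbf{Coh}^b}
\newcommand{\Sing}{\mathbf{Sing}}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\Sm}{\mathbf{Sm}}
\newcommand{\Sch}{\mathbf{Sch}}
\newcommand{\BU}{\mathrm{B}\mathbb{U}}
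\newcommand{\HK}{\mathrm{HK}}
\newcommand{\Mv}{\mathcal{M}^{\vee}}
\newcommand{\Mc}{\mathcal{M}^{\mathrm{cdh}}}
\newcommand{\Rl}{\mathcal{R}^{\ell}}
\newcommand{\Rlv}{\mathcal{R}^{\ell,\vee}}
\newcommand{\Ql}{\mathbb{Q}_{\ell}}
\newcommand{\Pm}{\Phi^{\mathrm{mi}}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Hom}{Hom}

\title{Realizations of the category of singularities of a zero locus\\ in a singular scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

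\begin{abstract}
For a regular section $s$ of a vector bundle on a regular scheme $X$, M.~Pippi expressed the $\ell$-adic realization of the dg category $\Sing(X,s)$ through monodromy-invariant vanishing cycles, and conjectured that $X$ need not be regular. We prove the formula for every $X$ and every $s$, with integral motivic coefficients, once the realization is sheafified for the cdh topology. For regular $X$ this sheafification changes nothing. Without it the conjecture is false: the formula holds on all smooth $X$-schemes if and only if $X$ is regular. We then compute the unsheafified realization when $X$ is a complete intersection. Over $\C$, we determine the functions on such an $X$ for which the formula holds stably.
\end{abstract}

\tableofcontents

\section{Introduction}

Vanishing cycles can be read off from dg categories of singularities. Over the complex numbers this goes back to T.~Dyckerhoff \cite{dy}, A.~Preygel \cite{pr} and A.~Efimov \cite{ef}. Over a trait it is a theorem of A.~Blanc, M.~Robalo, B.~To\"en and G.~Vezzosi \cite{brtv}. Our starting point is the extension of the latter by M.~Pippi \cite{pi}, which we recall first.

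Let $s$ be a section of a vector bundle on $X$, and let $\ii:X_0\to X$ be its derived zero locus. Write $\Perf(X_0/X)$ for the dg category of complexes on $X_0$ whose pushforward to $X$ is perfect, and put
\[
\Sing(X,s)=\Perf(X_0/X)/\Perf(X_0).
\]
Let $\Mv_X$ and $\Rlv_X$ be the motivic and $\ell$-adic realizations of dg categories. The main theorem of \cite{pi} (Theorem 5.2.2 there) states that, if $X$ is regular and $s$ is a regular section of a line bundle, then
\begin{equation}\tag{$*$}\label{star}
\Rlv_X(\Sing(X,s))\simeq \Pm_s(\Ql(\beta))[-1],
\end{equation}
where $\Pm_s$ denotes monodromy-invariant vanishing cycles. Theorem 6.2.1 of \emph{loc.\ cit.}\ is the version in higher rank.

Both sides make sense when $X$ is singular. In \cite[\S8]{pi} it is conjectured that the pushforward from $\Perf(X_0/X)$ to perfect complexes on $X$ supported on $X_0$ always induces an equivalence of motivic realizations. This would remove the regularity of $X$ from \eqref{star}.

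The node $X=\{u^2=t^2\}$ shows that things are more delicate. The functions $t$ and $t^2$ have the same monodromy-invariant vanishing cycles, of rank two. Yet $\Sing(X,t)$ is zero, and the realization of $\Sing(X,t^2)$ has infinite rank (Example \ref{node}).

The way out is to test the category on all $X$-schemes, and not only on the smooth ones. Let $\BU_X$ be the motivic spectrum of homotopy K-theory $\HK$. We extend $\Pm_s$ to any rank and to motivic coefficients (Definition \ref{defphi}). Our main theorem has no hypothesis on the singularities of $X$ or on $s$.

\begin{theorem-non}[\ref{main}]
Let $s$ be any section of a vector bundle on a separated noetherian scheme $X$ of finite dimension. The cdh sheafification of $Y\mapsto\HK(\Sing(Y,s))$ is represented on smooth $X$-schemes by a $\BU_X$-module $\Mc_X(\Sing(X,s))$, and
\[
\Mc_X(\Sing(X,s))\simeq\Pm_s(\BU_X)[-1].
\]
If $X$ is regular, then $\Mv_X(\Sing(X,s))\simeq\Mc_X(\Sing(X,s))$.
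\end{theorem-non}

Taking $\ell$-adic realizations for regular $X$ gives back the two formulas of \cite{pi}, now for arbitrary sections. For the unsheafified realization, regularity is exactly the right hypothesis. In particular the conjecture is false.

\begin{theorem-non}[\ref{necessary}]
Formula \eqref{star} holds for all sections on all smooth $X$-schemes if and only if $X$ is regular. If $X$ is not regular, there are an open subscheme $Y\subseteq\A^n_X$ and a non-zero divisor $f$ on $Y$ with $\Sing(Y,f)=0$ and $\Pm_f(\Ql)\neq0$.
\end{theorem-non}

It remains to say what the left hand side of \eqref{star} is when $X$ is singular. We do this for complete intersections. Here is the case of functions.

\begin{theorem-non}[\ref{lci}]
Let $(F_1,\dots,F_c,\tilde f)$ be a regular sequence on a regular scheme $Q$. Put $X=V(F_1,\dots,F_c)$, $f=\tilde f|_X$ and $W=\tilde f+\sum\lambda_iF_i$, a function on $p:\A^c_Q\to Q$. Then
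\[
\Mv_Q(\Sing(X,f))\simeq\varinjlim_C\ p_*\,i_{C*}\,i_C^!\,\Pm_W(\BU)[-1],
\]
where $i_C:C\to\A^c_Q$ runs through the closed subsets of $V(W)$ that are finite over $Q$.
\end{theorem-non}

Over $\C$ this leads to a criterion for a single function. Up to Thom--Sebastiani sums, \eqref{star} holds near a singular point only when both sides vanish.

\begin{theorem-non}[\ref{criterion}]
Let $f$ be a non-zero divisor on a local complete intersection $X$ of finite type over $\C$. Formula \eqref{star} holds for $f+y^N+z^N$ on $X\times\A^2$, for all $N\geq3$, if and only if the singular locus of $X$ has a neighbourhood on which $V(f)$ contains no critical point of $f$ and the vanishing cycles of $f$ are zero.
\end{theorem-non}

Some pathologies of $\Sing(X,s)$ for singular $X$ were known. Thomason's localization theorem fails, and periodic cyclic homology can be infinite dimensional; see \cite{ep}, \cite{ef} and the introduction of \cite{pi2}. The last paper computes the $\ell$-adic realization of a different category, that of coherent matrix factorizations, by means of the same function $W$. Our proof of Theorem \ref{lci} uses the reduction of codimension of D.~Orlov \cite{or} and J.~Burke--M.~Walker \cite{bw}, together with a support criterion whose local form is known from the theory of support varieties \cite{bj}. The main theorem is modelled on the identification of $\HK$ with the cdh sheafification of K-theory \cite{kst}, and on its proof by valuation rings \cite{km}.

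\begin{rmk-non}
D.~Beraldo and M.~Pippi \cite[Theorem A]{bp} state a formula of type \eqref{star} for the base change of a regular scheme along an extension of traits. The pair $(X,t^2)$ above is of this form, and our computation is incompatible with that statement as it appears in the arXiv version. See Remark \ref{rmkbp}.
\end{rmk-non}

\begin{rmk-non}
Two points are not settled here. Our equivalences are linear over $\BU$ or $\Ql(\beta)$; we do not keep track of the action of the realization of $\Sing(X,0)$, which is part of the statements in \cite{pi}. Also, we have no general formula for the unsheafified realization outside complete intersections, and we do not know whether the last theorem holds without that assumption.
\end{rmk-non}

\section{Preliminaries and notation}

\subsection{Conventions}
\begin{itemize}
\item Schemes are separated, noetherian and of finite Krull dimension. The rings of \S\ref{koszul} are the only exception.
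\item $\Sch_X$ is the category of $X$-schemes of finite type, and $\Sm_X$ that of smooth ones.
\item Functors are derived. Dg categories are taken up to Morita equivalence, so quotients are idempotent complete.
\item The inclusion of a closed subset $C$ is denoted $i_C$. For a closed point $x$ we call $i_x^!$ the costalk.
\item Whenever $\ell$-adic sheaves occur, schemes are of finite type over an excellent regular base as in \cite[\S2]{pi}, on which $\ell$ is invertible.
\end{itemize}

\subsection{Realizations of dg categories}

By a dg category over $X$ we mean a $\Perf(X)$-module $\Tc$. For $Y\in\Sch_X$ put $\Tc_Y=\Tc\otimes_{\Perf(X)}\Perf(Y)$. This operation preserves fully faithful functors and exact sequences. For a closed subset $C\subseteq X$, let $\Tc_C$ be the kernel of $\Tc\to\Tc_{X-C}$. We use the following standard facts; see \cite[\S3]{brtv} and \cite[\S2]{pi}.

\begin{enumerate}
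\item[(R1)] The $\BU_X$-modules in $\SH_X$ are the $\A^1$-invariant Nisnevich sheaves of $\HK$-modules on $\Sm_X$ that satisfy Bott periodicity \cite[Proposition 3.2]{ho}. The module $\Mv_X(\Tc)$ is the sheaf $Y\mapsto\HK(\Tc_Y)$. Here $\HK(\Tc)$ is the realization of the simplicial spectrum $\mathrm K(\Tc\otimes\Perf(\Delta^\bullet))$, with $\mathrm K$ non-connective K-theory.
\item[(R2)] $\Mv_X$ preserves filtered colimits and takes exact sequences to fiber sequences. For $q:X\to X'$ we have $q_*\Mv_X(\Tc)\simeq\Mv_{X'}(\Tc)$.
\item[(R3)] By Thomason's localization theorem \cite{tt}, $\Tc_C\to\Tc\to\Tc_{X-C}$ is exact. Hence $\Mv_X(\Tc_C)\simeq i_{C*}i_C^!\Mv_X(\Tc)$. The category $\Tc_C$ does not change if $X$ is replaced by an open neighbourhood of $C$.
\item[(R4)] $\BU$ is stable under pullback and $\HK$ satisfies cdh descent \cite{ci}. A derived scheme and its truncation have the same $\HK$ \cite[\S3]{lt}.
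\item[(R5)] The $\ell$-adic realization $\Rl$ commutes with colimits and with the six operations \cite{cd}. It sends $\BU$ to $\Ql(\beta)=\bigoplus_n\Ql(n)[2n]$. By definition $\Rlv_X=\Rl\circ\Mv_X$.
\end{enumerate}

\subsection{The dg category of singularities of a twisted LG model}

\begin{context}\label{context}
A twisted LG model is a scheme $X$ with a section $s$ of a vector bundle $\Ec$ of rank $r\geq1$. Let $\ii:X_0\to X$ be the derived zero locus, $i:Z\to X$ the classical one, and $j:U\to X$ the open complement. For $Y\to X$ we write $Y_0$, $Z_Y$, $U_Y$ for the corresponding loci of the pullback of $s$.
\end{context}

As in the introduction, $\Perf(Y_0/Y)$ consists of the quasi-coherent complexes on $Y_0$ with perfect pushforward, and $\Sing(Y,s)$ is its quotient by $\Perf(Y_0)$. By derived base change, both are contravariant in $Y\in\Sch_X$.

The category $\Sing(X,s)$ is the kernel of $\ii_*:\Sing(X_0)\to\Sing(X)$, where $\Sing(-)=\Coh(-)/\Perf(-)$. For $X'\subseteq X$ open, we have $\Coh(X_0)_{X'}\simeq\Coh(X'_0)$ and $\Sing(X_0)_{X'}\simeq\Sing(X'_0)$. In contrast, $\Sing(X,s)_{X'}\to\Sing(X',s)$ is in general only fully faithful.

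The \emph{support} of an object of $\Sing(X_0)$ is the closed subset outside which it vanishes. For the class of a coherent complex, this is the locus where the complex is not perfect. For $C$ closed we have
\begin{equation}\label{suppeq}
\Sing(X,s)_C=\ker\bigl(\ii_*:\Sing(X_0)_C\to\Sing(X)_C\bigr).
\end{equation}
By (R3), this category depends only on a neighbourhood of $C$.

\begin{defn}
Let $f$ be a non-zero divisor on $X$. A point $x\in V(f)$ is \emph{critical} if $f\in\m_x^2$.
\end{defn}

\begin{lmm}\label{nagata}
\begin{enumerate}
\item The support of an object of $\Sing(X,f)$ consists of critical points.
\item If $Y\to X$ is smooth and $y\mapsto x$, then $(\m_x/\m_x^2)\otimes_{k(x)}k(y)\to\m_y/\m_y^2$ is injective.
\end{enumerate}
\end{lmm}
\begin{proof}
(1) Let $R=\Oc_{X,x}$ and assume $f\in\m_x\setminus\m_x^2$. A theorem of Nagata (\cite[\S27]{na}, \cite[\S2.2]{av}) says that a finite $R/f$-module of finite projective dimension over $R$ has finite projective dimension over $R/f$. A bounded coherent complex over $R/f$ is a shifted module up to a perfect complex, as one sees by truncating a free resolution. Perfect complexes over $R/f$ are perfect over $R$. So the same statement holds for complexes.

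(2) Divide $\Oc_{Y,y}$ by lifts of a regular system of parameters of the fiber. The quotient $B$ is flat over $\Oc_{X,x}$ and has maximal ideal $\m_xB$. Thus $\m_B/\m_B^2=(\m_x/\m_x^2)\otimes k(y)$, and the map has a retraction.
\end{proof}

\section{Monodromy-invariant vanishing cycles in any rank}

\subsection{Definition and reduction of codimension}

Let $\V$ be the total space of $\Ec$, with zero section $i_0:X\to\V$ and complement $j_0:\V^\times\to\V$. Let $M$ be a motivic spectrum or an $\ell$-adic sheaf on $X$. We also write $M$ for its pullback to any $X$-scheme.

\begin{defn}\label{defphi}
Let $sp_s:s^*j_{0*}M\to j_*M$ be the base change morphism for the cartesian square formed by $s$ and $j_0$. We put $\Pm_s(M)=\cofib(sp_s)$.
\end{defn}

Since $sp_s$ is invertible over $U$, the object $\Pm_s(M)$ is supported on $Z$. For $r=1$ its restriction to $Z$ is the sheaf defined in \cite[\S4.2]{pi}; see \cite{cp} for its interpretation as fixed points of a monodromy action. By (R5),
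\begin{equation}\label{realphi}
\Rl\,\Pm_s(\BU)\simeq\Pm_s(\Ql(\beta))\simeq\bigoplus_n\Pm_s(\Ql)(n)[2n],
\end{equation}
and $\Pm_s(\Ql)$ is bounded and constructible.

\begin{notation}\label{proj}
Let $p:\PP\to X$ be the bundle of lines in $\Ec^\vee$, and let $W$ be the image of $s$ under the surjection $p^*\Ec\to\Oc(1)$.
\end{notation}

The higher rank formula of \cite{pi} is written in terms of $p_*\Pm_W$. The next result shows that this agrees with our definition, whatever $X$ and $s$ are.

\begin{prop}\label{reduction}
There is an equivalence $p_*\Pm_W(M)\simeq\Pm_s(M)$.
\end{prop}
\begin{proof}
Put $\widetilde\PP=\PP\times_X\V$. Let $\tilde p:\widetilde\PP\to\V$ be the projection and $\tilde s:\PP\to\widetilde\PP$ the base change of $s$. The evaluation map $e$ from $\widetilde\PP$ to the total space of $\Oc(1)$ is smooth, and $e\circ\tilde s=W$. Let $\tilde\jmath:\widetilde U\to\widetilde\PP$ and $j':U'\to\PP$ be the loci where $e$ and $W$ do not vanish. By smooth base change along $e$, the morphism $sp_W$ is the base change morphism
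\[
\tilde s^*\tilde\jmath_*M\to j'_*M.
\]
Apply $p_*$ and use proper base change. We obtain $s^*(\tilde p\tilde\jmath)_*M\to(pj')_*M$, the base change morphism for $\widetilde U\to\V$ along $s$.

Now $\widetilde U\to\V$ factors as $\widetilde U\to\V^\times\to\V$. The first map is the complement of a hyperplane in a projective bundle, so it is locally an affine space. The same holds for its base change $U'\to U$. Homotopy invariance gives $(\tilde p\tilde\jmath)_*M\simeq j_{0*}M$ and $(pj')_*M\simeq j_*M$. Base change morphisms are compatible with pasting of squares, so $p_*(sp_W)$ is identified with $sp_s$.
\end{proof}

\subsection{The comparison morphism}

\begin{construction}\label{gamma}
For $Y\in\Sch_X$ put
\[
\Gc(Y)=\cofib\bigl(\ii_*:\HK(Y_0)\to\HK(\Perf(Y)_{Z_Y})\bigr).
\]
This is a presheaf of $\HK$-modules. The source of $\ii_*$ is $\HK(Z_Y)$, and its target is the fiber of $\HK(Y)\to\HK(U_Y)$. Hence $\Gc$ is a cdh sheaf by (R4).

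The functor $\ii_*$ factors as $\Perf(Y_0)\to\Perf(Y_0/Y)\to\Perf(Y)_{Z_Y}$. We obtain a morphism of presheaves
\[
\gamma:\HK(\Sing(-,s))\to\Gc,
\]
whose cofiber at $Y$ is the cofiber of
\begin{equation}\label{dev}
\ii_*:\HK(\Perf(Y_0/Y))\to\HK(\Perf(Y)_{Z_Y}).
\end{equation}
\end{construction}

\begin{prop}\label{Gphi}
The restriction of $\Gc$ to $\Sm_X$ is the $\BU_X$-module $\Pm_s(\BU)[-1]$.
\end{prop}
\begin{proof}
By (R3) and (R4), this restriction is the cofiber of a $\BU_X$-linear map
\[
a:i_*i^*\BU_X\simeq\Mv_X(\Perf(X_0))\to\Mv_X(\Perf(X)_Z)\simeq i_*i^!\BU_X .
\]
There are no non-zero maps from $j_!j^*\BU_X$ to a module supported on $Z$. So a $\BU_X$-linear map $i_*i^*\BU_X\to i_*i^!\BU_X$ is determined, up to homotopy, by the image of $1$ in $\HK_0(\Perf(X)_Z)$. For $a$ this image is the class $\kappa(s)$ of the Koszul complex $\ii_*\Oc_{X_0}$.

On the other hand, $sp_s$ is part of a morphism of localization sequences
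\[
\begin{array}{ccccc}
s^*i_{0*}i_0^!\BU_{\V}&\to&\BU_X&\to&s^*j_{0*}\BU\\
\downarrow{\scriptstyle b}&&\|&&\downarrow{\scriptstyle sp_s}\\
i_*i^!\BU_X&\to&\BU_X&\to&j_*\BU .
\end{array}
\]
Therefore $\Pm_s(\BU)[-1]\simeq\cofib(b)$.

The Koszul class of the tautological section on $\V$ defines a map $i_{0*}\BU_X\to i_{0*}i_0^!\BU_\V$. This is the Thom isomorphism of homotopy K-theory. Applying $s^*$, we identify the source of $b$ with $s^*i_{0*}\BU_X\simeq i_*i^*\BU_X$. Under this identification, $b$ sends $1$ to the pullback along $s$ of the tautological Koszul class, which is $\kappa(s)$. Hence $a$ and $b$ are homotopic.
\end{proof}

Composing $\gamma$ with the maps induced by $\Sing(X,s)_Y\to\Sing(Y,s)$, we get the \emph{comparison morphism}
\[
\gamma_X:\Mv_X(\Sing(X,s))\to\Pm_s(\BU)[-1].
\]
Its cofiber is that of $\Mv_X(\Perf(X_0/X))\to\Mv_X(\Perf(X)_Z)$. Thus the conjecture of \cite[\S8]{pi} asserts precisely that $\gamma_X$ is an equivalence.

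\section{The comparison theorem}

\subsection{Relatively perfect modules over a Koszul algebra}\label{koszul}

Let $R$ be a commutative ring, not necessarily noetherian, and let $s\in R^r$. Let $\Lambda_R$ be the Koszul dg algebra of $s$, placed in degrees $[-r,0]$. We write $\Pc(R)$ for the dg category of $\Lambda_R$-modules that are perfect over $R$, that is, $\Perf(Y_0/Y)$ for $Y=\Spec R$.

\begin{lmm}\label{finitary}
Let $M,N\in\Pc(R)$.
\begin{enumerate}
\item The functor $\mathbb R\Hom_{\Lambda_R}(M,-)$ commutes with filtered colimits of $R/(s)$-modules placed in degree $0$.
\item The formation of $\mathbb R\Hom_{\Lambda_R}(M,N)$ commutes with flat base change in $R$.
\item The functor $R'\mapsto\Pc(R')$ preserves filtered colimits of $R$-algebras.
\end{enumerate}
\end{lmm}
\begin{proof}
Let $\mathrm H^b(M)$ be the top cohomology of $M$. It is finitely generated, so some map $\Lambda_R^n[-b]\to M$ is surjective on $\mathrm H^b$. The cone is again in $\Pc(R)$ and has cohomology in degrees $<b$. Iterating, we get a semi-free resolution $L\to M$ which is bounded above and has finitely many generators in each degree.

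Suppose $M$ has Tor-amplitude $\geq a$ over $R$. Then $L^a/dL^{a-1}$ is flat and finitely presented, hence projective. The subcomplex $L^{<a}+dL^{a-1}$ is an acyclic dg submodule, because $\Lambda_R$ lives in non-positive degrees. The quotient of $L$ by it is a \emph{strict} model of $M$: a dg module which is a bounded complex of finite projective $R$-modules.

For a bounded dg module $N$, each term of $\Hom_{\Lambda_R}(L,N)$ is a finite sum of terms of $N$. This gives (1). Take $N$ strict. For every $R$-algebra $R'$, the morphisms between the base changes of $M$ and $N$ are then computed by the termwise tensor product $\Hom_{\Lambda_R}(L,N)\otimes_RR'$. This gives (2), and full faithfulness in (3). Finally, a strict module consists of finitely many finite projective modules and finitely many maps subject to finitely many relations. So it descends along a filtered colimit of rings.
\end{proof}

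\begin{prop}\label{devissage}
Let $R$ be a regular noetherian ring or a valuation ring, and let $R'$ be a smooth $R$-algebra. Then $\Pc(R)\otimes_R\Perf(R')\simeq\Pc(R')$, and
\[
\ii_*:\Pc(R')\to\Perf(R')_{V(s)}
\]
induces equivalences on $\mathrm K$ and on $\HK$.
\end{prop}
\begin{proof}
\emph{Step 1: the $t$-structure.} By smoothness, $R'$ is a perfect $R'\otimes_RR'$-module. It follows that every $\Lambda_{R'}$-module $M$ lies in the thick subcategory generated by $M\otimes_RR'$. The same holds for $R'$-modules.

The ring $R'$ is coherent; for valuation rings see \cite[Theorem 7.3.3]{gl}. Moreover, finitely presented $R'$-modules are perfect. This is clear if $R$ is regular. If $R$ is a valuation ring, an $R'$-module $M$ has Tor-dimension $\leq1$ over $R$, hence finite Tor-dimension over $R'$ by the previous paragraph, and coherence does the rest.

Thus $\Pc(R')$ consists of the dg modules with bounded and finitely presented cohomology. It has a bounded $t$-structure, whose heart is the category of finitely presented $R'/(s)$-modules.

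\emph{Step 2: base change.} By Lemma \ref{finitary}(2), the functor $\Pc(R)\otimes_R\Perf(R')\to\Pc(R')$ is fully faithful. Its image is a thick subcategory $\mathcal A$. Let $\mathcal A^+$ be the class of $\Lambda_{R'}$-modules $N$ such that every map from an object of $\Pc(R')$ to $N$ factors through an object of $\mathcal A$.

The class $\mathcal A^+$ is stable under shifts and retracts. It is also stable under extensions. Indeed, let $N'\to N\to N''$ be a fiber sequence with $N',N''\in\mathcal A^+$, and let $E\to N$ be a map with $E\in\Pc(R')$. Factor $E\to N''$ through $A''\in\mathcal A$, and let $E'$ be the fiber of $E\to A''$. Factor the induced map $E'\to N'$ through $A'\in\mathcal A$. Then $E\to N$ factors through the pushout $E\amalg_{E'}A'$, which is an extension of $A''$ by $A'$.

Let $M$ be in the heart of $\Pc(R')$. As an $R/(s)$-module, $M$ is a filtered colimit of finitely presented modules $M_\alpha$, and these lie in $\Pc(R)$. So $M\otimes_RR'=\varinjlim M_\alpha\otimes_RR'$ is in $\mathcal A^+$, by Lemma \ref{finitary}(1). By Step 1, $M$ is in $\mathcal A^+$ too. Factoring $\mathrm{id}_M$ shows that $M\in\mathcal A$. Hence $\mathcal A=\Pc(R')$.

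\emph{Step 3: K-theory.} The category $\Perf(R')_{V(s)}$ has a bounded $t$-structure, whose heart consists of the finitely presented modules killed by a power of the ideal $(s)$. The functor $\ii_*$ is $t$-exact and induces the inclusion on hearts. Each object of the larger heart has a finite $(s)$-adic filtration with quotients in the smaller one. By the theorem of the heart \cite{ba} and Quillen's d\'evissage \cite{qu}, $\ii_*$ is an isomorphism on $\mathrm K_n$ for $n\geq0$.

By the fundamental theorem, $\mathrm K_{-m}(\Tc)$ is a natural retract of $\mathrm K_0(\Tc\otimes\Perf(\mathbb G_m^m))$. Applying Step 2 and the case $n=0$ to $R'[t_1^{\pm1},\dots,t_m^{\pm1}]$, we get the result in negative degrees. Applying all this to the polynomial rings over $R'$, we get it for $\HK$.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{main}
Let $(X,s)$ be any twisted LG model.
\begin{enumerate}
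\item The morphism $\gamma$ exhibits $\Gc$ as the cdh sheafification of the presheaf $Y\mapsto\HK(\Sing(Y,s))$ on $\Sch_X$.
\item The restriction of this sheafification to $\Sm_X$ is a $\BU_X$-module, which we denote $\Mc_X(\Sing(X,s))$. With Notation \ref{proj},
\[
\Mc_X(\Sing(X,s))\simeq\Pm_s(\BU)[-1]\simeq p_*\Pm_W(\BU)[-1].
\]
In particular, its $\ell$-adic realization is $\Pm_s(\Ql(\beta))[-1]$.
\item If $X$ is regular, then $\gamma_X$ is an equivalence. In other words, $\Mv_X(\Sing(X,s))\simeq\Mc_X(\Sing(X,s))$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) We know that $\Gc$ is a cdh sheaf. Let $\mathcal D(Y)$ be the cofiber of \eqref{dev}. We must show that the sheafification of $\mathcal D$ is zero. The cdh $\infty$-topos of $X$ is hypercomplete \cite[Corollary 2.4.16]{ehik}, and the maps $\Spec V\to X$ with $V$ a henselian valuation ring form a conservative family of points \cite[Theorem 2.6]{gk}. So it is enough to see that the stalk of $\mathcal D$ at such a point vanishes.

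The map $\Spec V\to X$ factors through an affine open $\Spec A$ on which $\Ec$ is trivial. The stalk is the filtered colimit of the spectra $\mathcal D(\Spec R)$, over the finitely generated $A$-algebras $R$ with a map to $V$. Both $R\mapsto\Pc(R)$ and $R\mapsto\Perf(R)_{V(s)}$ preserve filtered colimits, by Lemma \ref{finitary}(3) and \cite{tt}. So does $\HK$. Hence the stalk is the cofiber of
\[
\HK(\Pc(V))\to\HK(\Perf(V)_{V(s)}),
\]
which is zero by Proposition \ref{devissage}.

(2) This follows from (1), Propositions \ref{Gphi} and \ref{reduction}, and \eqref{realphi}.

(3) If $X$ is regular, then $\Perf(X_0/X)=\Coh(X_0)$, and this category is compatible with restriction to open subschemes. So we may assume that $X=\Spec R$ and that $\Ec$ is trivial. It suffices to evaluate the cofiber of $\gamma_X$ on smooth affine $X$-schemes $\Spec R'$. There it is the cofiber of
\[
\HK(\Pc(R)\otimes_R\Perf(R'))\to\HK(\Perf(R')_{V(s)}),
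\]
which again is zero by Proposition \ref{devissage}.
\end{proof}

\section{The realization of the dg category of singularities over a complete intersection}

\subsection{The general formula}

\begin{context}\label{ctxlci}
Let $Q$ be a regular scheme with vector bundles $\Fc$ and $\Ec$ of ranks $c\geq0$ and $r\geq1$. Let $F$ and $\tilde s$ be sections of $\Fc$ and $\Ec$ such that $F$ and $(F,\tilde s)$ are regular. Put $X=V(F)$, let $k:X\to Q$ be the inclusion, and set $s=\tilde s|_X$. Then $X_0=Z=V(F,\tilde s)$.

In this section $p:\PP\to Q$ and $W$ are those attached by Notation \ref{proj} to the section $(F,\tilde s)$ of $\Fc\oplus\Ec$. Let $D=V(W)$, and let $H\subseteq\PP$ be the bundle of lines in $\Fc^\vee$.
\end{context}

We recall the theorem of Orlov and Burke--Walker (\cite[Theorem 2.1]{or}, \cite[Theorem A.4]{bw}; see also \cite[\S6.1]{pi}). For the regular section $(F,\tilde s)$ on $Q$, pullback along $\PP_Z\to Z$ followed by pushforward along $\PP_Z\to D$ defines a $\Perf(Q)$-linear functor $\Upsilon:\Coh(Z)\to\Coh(D)$, which induces an equivalence $\Sing(Z)\simeq\Sing(D)$.

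\begin{lmm}\label{support}
Let $M\in\Coh(Z)$. Then $\ii_*M$ is perfect on $X$ if and only if the support of $\Upsilon(M)\in\Sing(D)$ does not meet $H$.
\end{lmm}
\begin{proof}
If $c=0$, both conditions always hold. Assume $c\geq1$. The restriction of $W$ to $H$ is the section attached to $F$, and it is regular. Its zero locus $D_H$ is therefore the derived fiber product $D\times_\PP H$. The theorem just recalled, applied to $F$, gives a functor $\Upsilon_F:\Coh(X)\to\Coh(D_H)$ which induces $\Sing(X)\simeq\Sing(D_H)$.

Let $h:D_H\to D$ be the inclusion. As derived schemes, $\PP_Z\times_DD_H\simeq\PP_Z\times_\PP H\simeq H_Z$. The projection $H_Z\to D_H$ factors through $H_X$, which is flat over $X$. Base change then gives
\[
h^*\Upsilon(M)\simeq\Upsilon_F(\ii_*M).
\]
So $\ii_*M$ is perfect if and only if $h^*\Upsilon(M)$ is. A bounded coherent complex is perfect near a point if and only if its derived fiber at that point is bounded. Hence $h^*\Upsilon(M)$ is perfect if and only if $\Upsilon(M)$ is perfect near every point of $D_H$.
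\end{proof}

\begin{thm}\label{lci}
In Context \ref{ctxlci} there is an equivalence of $\BU_Q$-modules
\[
k_*\Mv_X(\Sing(X,s))\simeq\Mv_Q(\Sing(X,s))\simeq\varinjlim_C\ p_*\,i_{C*}\,i_C^!\,\Pm_W(\BU)[-1],
\]
where $C$ runs through the closed subsets of $\PP$ contained in $D-H$. The same formula holds for $\Rlv$, with $\Ql(\beta)$ in place of $\BU$.
\end{thm}
\begin{proof}
By Lemma \ref{support}, $\Upsilon$ identifies $\Sing(X,s)\subseteq\Sing(Z)$ with the filtered union of the subcategories $\Sing(D)_C$. By (R2) and (R3),
\[
\Mv_Q(\Sing(X,s))\simeq\varinjlim_C\ p_*\Mv_\PP(\Sing(D)_C)\simeq\varinjlim_C\ p_*\,i_{C*}\,i_C^!\,\Mv_\PP(\Sing(D)).
\]
The scheme $\PP$ is regular, so $\Mv_\PP(\Sing(D))\simeq\Pm_W(\BU)[-1]$ by Theorem \ref{main}(3). The $\ell$-adic statement follows from (R5).
\end{proof}

The functor $k_*$ is fully faithful, so this determines $\Mv_X(\Sing(X,s))$. When $r=1$, the scheme $\PP-H$ is affine over $Q$, and the admissible $C$ are the closed subsets of $D-H$ that are finite over $Q$. If the bundles are trivial, then $\PP-H=\A^c_Q$ and $W=\tilde s+\sum\lambda_iF_i$ on it. This is the form given in the introduction.

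\begin{cor}\label{costalk}
Assume $r=1$, and let $x\in Z$ be a closed point. Then
\[
i_x^!\,\Rlv_X(\Sing(X,s))\simeq\bigoplus_{w}\ p_{w*}\,i_w^!\,\Pm_W(\Ql(\beta))[-1],
\]
where $w$ runs through the closed points of the affine space $\PP_x-H_x$, and $p_w:w\to x$ is the projection.
\end{cor}
\begin{proof}
The functor $i_x^!$ preserves colimits and commutes with $p_*$ by base change. It therefore replaces each $C$ in Theorem \ref{lci} by $C\cap\PP_x$. This set is closed in the projective space $\PP_x$ and avoids a hyperplane, so it is finite. Since $\PP_x\subseteq D$, every finite set of closed points of $\PP_x-H_x$ occurs.
\end{proof}

\subsection{The node}

\begin{ex}\label{node}
Let $\mathbf k$ be an algebraically closed field of characteristic different from $2$ and $\ell$. Put $Q=\Spec\mathbf k[[t]][u]$ and $X=V(u^2-t^2)$, and let $x$ be the origin. The complement of $x$ in $X$ is two copies of $\eta=\Spec\mathbf k((t))$. For $s=t$ and for $s=t^2$, the complex $\Pm_s(\Ql)$ is the cofiber of a map
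\[
\Ql\oplus\Ql(-1)[-1]\to\mathbb R\Gamma(\eta,\Ql)^{\oplus2}.
\]
This map is injective on cohomology, since the generator in degree $1$ goes to the Kummer class of $s$. So the total cohomology of $\Pm_s(\Ql)$ has dimension $2$ in both cases.

\begin{enumerate}
\item Take $s=t$. Then $t\notin\m_x^2$, so $\Sing(X,t)=0$ by Lemma \ref{nagata}. Thus \eqref{star} already fails for a finite flat scheme over a trait, with $s$ the uniformizer.
\item Take $s=t^2$. On $\A^1_Q$ we have $W=(1-\lambda)t^2+\lambda u^2$. Over $\lambda\neq0,1$, the divisor $D$ is \'etale locally a union of two regular branches, which cross normally along the line $t=u=0$. By absolute purity, $\Pm_W(\Ql)$ vanishes off this line in that region, and its stalks on the line have total cohomology of dimension $2$. Being constructible, it is lisse on a dense open subset of the line, and its costalks there are non-zero. By Corollary \ref{costalk}, $\Rlv_X(\Sing(X,t^2))$, which is supported at $x$, has infinite rank over $\Ql(\beta)$.
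\end{enumerate}
\end{ex}

\begin{rmk}\label{rmkbp}
The infinitely many summands in (2) can be seen by hand. For $a\neq\pm1$, the identity $(u-at)(u+at)=(1-a^2)t^2$ in $\Oc_X$ shows that $\Oc_X/(u-at)$ defines an object of $\Sing(X,t^2)$. Its support in $D$ is the point $\lambda=1/(1-a^2)$ of the line.

Now put $S=\Spec\mathbf k[[\pi]]$ and $S'=\Spec\mathbf k[[t]]$, with $t^2=\pi$. Then $X=S'\times_SS'$ is the base change along $S'\to S$ of the regular, finite flat and generically \'etale $S$-scheme $S'$, and $t^2=\pi$ cuts out its special fiber. Theorem A of \cite{bp}, as stated there, identifies $\Rlv_S(\Sing(X,\pi))$ with a module of finite rank over $\Ql(\beta)$. This contradicts (2). The cdh realization of the same category does have finite rank, by Theorem \ref{main}.
\end{rmk}

\section{The regularity hypothesis}

\subsection{Regularity is necessary}

\begin{thm}\label{necessary}
The following conditions on $X$ are equivalent.
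\begin{enumerate}
\item $X$ is regular.
\item For every $Y\in\Sm_X$ and every section $s$ of a vector bundle on $Y$, the morphism $\gamma_Y$ is an equivalence.
\item For every $Y$ and $s$ as in \textup{(2)}, there is some equivalence $\Rlv_Y(\Sing(Y,s))\simeq\Pm_s(\Ql(\beta))[-1]$.
\item For every $n$, every open $Y\subseteq\A^n_X$ and every non-zero divisor $f$ on $Y$ with $\Sing(Y,f)=0$, we have $\Pm_f(\Ql)=0$.
\end{enumerate}
\end{thm}
\begin{proof}
Theorem \ref{main}(3) gives (1)$\Rightarrow$(2), and \eqref{realphi} gives (2)$\Rightarrow$(3)$\Rightarrow$(4). Suppose that $X$ is not regular. We show that (4) fails.

The non-regular locus is stable under specialization, so it contains a closed point $x$. Replacing $(X,x)$ by $(\A^1_X,(x,0))$, we may assume that $\Oc_{X,x}$ has positive depth. Let $d\geq1$ be its dimension and $e>d$ its embedding dimension. After shrinking, $X=\Spec A$ and the maximal ideal of $x$ is generated by elements $a_1,\dots,a_e\in A$ which form a basis of $\m_x/\m_x^2$. Consider the section $a=(a_1,\dots,a_e)$ of $\Oc_X^e$, and the associated section
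\[
W=a_1T_1+\dots+a_eT_e
\]
of $\Oc(1)$ on $p:\PP^{e-1}_X\to X$. Let $Y\simeq\A^{e-1}_X$ be any of the standard charts, and let $f$ be the function defined by $W$ on it.

\emph{The function $f$ is a non-zero divisor.} Its coefficients generate the ideal of $x$, which has zero annihilator by the depth assumption. McCoy's theorem applies.

\emph{We have $\Sing(Y,f)=0$.} By Lemma \ref{nagata}(1), it suffices to show that no $y\in V(f)$ is critical. Suppose first that $y$ does not lie over $x$. Then some $a_i$ is a unit at $y$, so $f$ cuts out a hyperplane in the fiber of $Y\to X$ through $y$. Hence $f\notin\m_y^2$. Suppose now that $y$ lies over $x$. The class of $f$ in $\m_y/\m_y^2$ is the image of $\sum a_i\otimes t_i(y)$, where the $t_i$ are the coordinates of the chart and one of them equals $1$. This class is non-zero by Lemma \ref{nagata}(2).

\emph{We have $\Pm_f(\Ql)\neq0$ on some chart.} By Proposition \ref{reduction}, it suffices to show that $\Pm_a(\Ql)\neq0$. Its stalk at a geometric point $\bar x$ over $x$ is the cofiber of
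\[
\Ql\oplus\Ql(-e)[1-2e]\to(j_*\Ql)_{\bar x}.
\]
The target is the cohomology of the punctured spectrum of the strict henselization at $\bar x$. By a theorem of Gabber \cite[Expos\'e XVIII$_{\mathrm A}$]{ilo}, an open subscheme of a strictly local noetherian scheme of dimension $d>0$ has $\ell$-cohomological dimension at most $2d-1$. As $2e-1>2d-1$, the class in degree $2e-1$ maps to zero. So the cofiber is not zero.
\end{proof}

\begin{rmk}
For the pair $(Y,f)$ just constructed, Lemma \ref{nagata} shows that $\Sing(Y',f)=0$ for every smooth $Y$-scheme $Y'$. So no realization that only sees these categories on smooth $Y$-schemes can recover the vanishing cycles. The use of non-smooth test schemes in Theorem \ref{main} cannot be avoided.
\end{rmk}

\subsection{A criterion for a given function}

\begin{context}
Let $X$ be of finite type over $\C$, with regular locus $X^{\mathrm{reg}}$, and let $f$ be a non-zero divisor on $X$. Points are closed unless stated otherwise. For $N\geq3$ put $f_N=f+y^N+z^N$ on $X\times\A^2$.
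\end{context}

Let $\varphi_f$ be the complex of topological vanishing cycles of $\Ql$ on $V(f)$, and let $\tau$ be its monodromy. We use Artin's comparison theorem and the following classical facts (see \cite{di}).
\begin{enumerate}
\item[(V1)] $\varphi_f$ is constructible, some power of $\tau$ is unipotent on it, and $\Pm_f(\Ql)$ is the fiber of $\tau-1$. The last point is the Wang sequence.
\item[(V2)] If $X$ is smooth and $x$ is critical, then the stalk of $\varphi_f$ at $x$ is non-zero. Indeed, the monodromy of the Milnor fiber has Lefschetz number $0$ \cite{ac}. By self-duality of $\varphi_f$, the costalk is non-zero too.
\item[(V3)] The complex $\varphi_{f_N}$ is supported on $V(f)\times\{0\}$, since $y^N+z^N$ is smooth away from the origin. There it is a shift of $\varphi_f\otimes\varphi_{y^N+z^N}$, with monodromy $\tau\otimes\tau$. This is the Thom--Sebastiani theorem, which holds for singular $X$ \cite{ma}.
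\end{enumerate}

\begin{lmm}\label{TS}
Let $N\geq3$ be such that $\tau^N$ is unipotent on $\varphi_f$. Then the stalk (resp.\ costalk) of $\varphi_f$ at $x$ vanishes if and only if the stalk (resp.\ costalk) of $\Pm_{f_N}(\Ql)$ at $(x,0)$ does.
\end{lmm}
\begin{proof}
The monodromy eigenvalues of $y^N+z^N$ are the products of two non-trivial $N$-th roots of unity. As $N\geq3$, every $N$-th root of unity occurs. So if the stalk or costalk of $\varphi_f$ is non-zero, then $\tau\otimes\tau$ has the eigenvalue $1$ on the corresponding stalk or costalk of $\varphi_{f_N}$. We conclude by (V1) and (V3). The converse is clear from (V1) and (V3).
\end{proof}

\begin{thm}\label{criterion}
Assume that $X$ is a local complete intersection at each critical point of $f$. The following conditions are equivalent.
\begin{enumerate}
\item For all $N\geq3$, we have $\Rlv_{X\times\A^2}(\Sing(X\times\A^2,f_N))\simeq\Pm_{f_N}(\Ql(\beta))[-1]$.
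\item There is an open subset $X^\circ\subseteq X$ which contains the singular locus of $X$, contains no critical point of $f$, and on which $\varphi_f=0$.
\end{enumerate}
\end{thm}
\begin{proof}
Write $\Tc_N=\Sing(X\times\A^2,f_N)$. The critical points of $f_N$ are the points $(x,0)$ with $x$ critical for $f$.

(2)$\Rightarrow$(1). Put $\Gamma=(X-X^\circ)\times\{0\}$. It is closed in $X\times\A^2$ and contained in the regular open subscheme $X'=X^{\mathrm{reg}}\times\A^2$. By Lemma \ref{nagata}, the objects of $\Tc_N$ and of $\Sing(X',f_N)$ are supported on $\Gamma$. Hence $\Tc_N\simeq\Sing(X',f_N)$ by \eqref{suppeq}. By (R2) and Theorem \ref{main}(3), the realization of $\Tc_N$ is the pushforward of $\Pm_{f_N}(\Ql(\beta))[-1]|_{X'}$. By (V1) and (V3), $\Pm_{f_N}(\Ql(\beta))$ is supported on $\Gamma$. So it is the pushforward of its restriction to $X'$.

(1)$\Rightarrow$(2). We proceed in three steps.

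\emph{Step 1: every critical point is a regular point of $X$.} Let $x$ be critical and singular. By (R3) and \eqref{suppeq}, the costalk of $\Rlv(\Tc_N)$ at $(x,0)$ depends only on a neighbourhood of $x$. To compute it, we may thus assume that $X=V(F_1,\dots,F_c)$ in a smooth affine $Q$, where $c\geq1$, the $F_i$ form a regular sequence, and $F_i\in\m_{Q,x}^2$. Any lift $\tilde f$ of $f$ then lies in $\m_{Q,x}^2$ as well. So every point $(x,\lambda)$ is critical for the function $W=\tilde f+\sum\lambda_iF_i$ on $Q\times\A^c$.

Choose $N\geq3$ such that $\tau^N$ is unipotent on $\varphi_W$. By (V2) and Lemma \ref{TS}, the costalk of $\Pm_{W_N}(\Ql)$ at $(x,\lambda,0)$ is non-zero for all $\lambda\in\C^c$. Apply Corollary \ref{costalk} to $X\times\A^2\subseteq Q\times\A^2$ and the lift $\tilde f_N$. It shows that the costalk of $\Rlv(\Tc_N)$ at $(x,0)$ has infinite rank over $\Ql(\beta)$. This contradicts (1), because $\Pm_{f_N}(\Ql)$ is constructible.

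From now on, fix $N\geq3$ such that $\tau^N$ is unipotent on $\varphi_f$.

\emph{Step 2: the critical points form a closed set.} On $X^{\mathrm{reg}}$ they are cut out by $f=0$ and $df=0$. Let $\Gamma$ be the closure of this locus in $X$. Suppose that an irreducible component $\Gamma_1$ of $\Gamma$, with generic point $\xi$, contains a singular point $x$ of $X$. By Step 1, $x$ is not critical.

Supports are closed, so by Lemma \ref{nagata} no object of $\Tc_N$ has $(\xi,0)$ in its support. Thus $\Tc_N$ is the filtered union of the subcategories $(\Tc_N)_C$, over the closed subsets $C$ that do not contain $(\xi,0)$. By (R2) and (R3), $\Rlv(\Tc_N)$ has zero stalk at $(\xi,0)$. By (1) and constructibility, $\Pm_{f_N}(\Ql)$ has zero stalk at $(x',0)$ for a general point $x'\in\Gamma_1$. This contradicts (V2) and Lemma \ref{TS}. Hence $\Gamma\subseteq X^{\mathrm{reg}}$, and $\Gamma$ is the set of critical points.

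\emph{Step 3: conclusion.} Put $X^\circ=X-\Gamma$. For $x\in X^\circ\cap V(f)$, no non-zero object of $\Tc_N$ is supported at $(x,0)$. So the costalk of $\Rlv(\Tc_N)$ there is zero, by (R3). By (1) and Lemma \ref{TS}, the costalk of $\varphi_f$ at $x$ is zero. A constructible complex whose costalks all vanish is zero, because at a general point of its support the costalk is a shift of the stalk. Hence $\varphi_f=0$ on $X^\circ$.
\end{proof}

\end{document}
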